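\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand\sbl[1]{\langle#1\rangle}
\newcommand\normal{\trianglelefteq}
\newcommand\iv{^{-1}}

\title{The Conjugacy of Sylow and Hall Subloops of Moufang Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite Moufang loop and every prime $p$, the maximal
$p$-subloops are conjugate under inner automorphisms. This proves a
conjecture of Grishkov and Zavarnitsine, and extends the Sylow
conjugacy theorem of Kinyon and Kunen from extra loops to all Moufang
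loops. The number of subloops of order $p^k$ containing a given
$p$-subloop is either zero or congruent to $1$ modulo $p$.
In a finite solvable Moufang loop, every $\pi$-subloop lies in a Hall
$\pi$-subloop, and the Hall $\pi$-subloops are conjugate under inner
automorphisms. The proofs do not use the classification of finite
simple groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\begin{definition}
A loop $Q$ is \emph{Moufang} iff it satisfies
$xy\cdot zx = (x\cdot yz)x$. The group $\Mlt(Q)$ is generated by the
left and right translations $L_x, R_x$, and $\Inn(Q)$ is the stabilizer
of $1$ in $\Mlt(Q)$. An \emph{inner automorphism} of $Q$ is an element
of $\Inn(Q)\cap\Aut(Q)$. Two subloops are \emph{conjugate} iff some
inner automorphism maps one onto the other.
\end{definition}

\begin{definition}
For a set of primes $\pi$, let $n_\pi$ be the largest divisor of $n$
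whose prime factors lie in $\pi$. A finite loop $Q$ is a
$\pi$-\emph{loop} iff $|Q| = |Q|_\pi$. A subloop of order $|Q|_\pi$ is a
\emph{Hall} $\pi$-\emph{subloop}, or a \emph{Sylow} $p$-\emph{subloop}
when $\pi=\{p\}$. A \emph{maximal} $\pi$-\emph{subloop} is one which is
maximal under inclusion among the $\pi$-subloops.
\end{definition}

Kinyon and Kunen \cite{KK} proved the three Sylow theorems for finite
extra loops, and P.~Hall's theorem for the solvable ones. Extra loops
are the Moufang loops whose squares lie in the nucleus, and the proofs in
\cite{KK} pass to one of two groups: the nucleus, or the quotient by
the associator subloop. In a general Moufang loop both groups may be
trivial. Sylow subloops may even fail to exist, since the simple
Paige loop of order $120$ has no element of order $5$.

Grishkov and Zavarnitsine \cite{GZS} settled the question of existence,
using Liebeck's classification \cite{LIE} of the finite simple Moufang
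loops. They showed that $Q$ has a Sylow $p$-subloop iff no composition
factor of $Q$ is a Paige loop over $\mathbb{F}_q$ with $p$ dividing
$(q^2+1)/\gcd(2,q-1)$. Such a $p$ is called a \emph{Sylow prime} for $Q$.
For every $p$, they determined the largest order of a $p$-subloop, and
called the subloops of that order \emph{quasi-$p$-Sylow}. In \S1 of
\cite{GZS} they conjectured that every $p$-subloop lies in a
quasi-$p$-Sylow subloop, and that the quasi-$p$-Sylow subloops are
conjugate by (inner) automorphisms. They left open how many there are.

The closest results are due to Gagola, and concern Sylow primes. For
these, every $p$-subloop lies in a Sylow $p$-subloop \cite{GAD}, and the
number of Sylow $p$-subloops is $1$ modulo $p$ \cite{GAN}. In \cite{GAC}
he showed that any two Sylow $p$-subloops arise from conjugate subgroups
of an associated group with triality. The conjugating element need not
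induce an automorphism of the loop; he obtained transitivity under
automorphisms when $Q$ is simple or $3\nmid |Q|$. As for sets of primes,
Glauberman \cite{GLA} proved a Hall theorem for Moufang loops of odd
order, and Gagola \cite{GAH} showed that a finite Moufang loop is
solvable iff it has Hall $\pi$-subloops for all $\pi$.

We prove the conjecture for all finite Moufang loops and all primes
(Theorem \ref{thm:Sylow}). There is no case analysis of simple loops.
Its place is taken by two consequences of diassociativity: a theorem of
Frobenius on the equation $y^p=1$ carries over from groups
(Lemma \ref{lem:Frob}), and conjugation of a subgroup $H\le Q$ by an
element of $H'$ extends to an inner automorphism of $Q$
(Lemma \ref{lem:extend}).

The facts we need about triality are in \S\ref{sec:basics}, and inner
automorphisms are constructed in \S\ref{sec:inner}. The conjecture is
proved in \S\ref{sec:sylow}. In \S\ref{sec:count} we count the
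$p$-subloops of each order (Theorem \ref{thm:count}), and in
\S\ref{sec:Hall} we prove Hall's theorem, including conjugacy, for all
solvable Moufang loops (Theorem \ref{thm:Hall}).


\section{Basic Facts}
\label{sec:basics}

All loops and groups are finite, and maps act on the right. In a group,
$x^y=y\iv xy$ and $[x,y]=x\iv x^y$. A \emph{subgroup} of a loop is an
associative subloop. By Moufang's Theorem, any two elements of a
Moufang loop generate a subgroup. A loop is \emph{solvable} iff it has a
subnormal series whose factors are abelian groups. See \cite{Br} for
loops and \cite{Asch} for groups.

\begin{lemma}
\label{lem:GW}
A Moufang loop is a $p$-loop iff each of its elements has $p$-power
order. Moufang $p$-loops are centrally nilpotent, and hence solvable.
\end{lemma}

This is due to Glauberman \cite{GLA} for odd $p$, and to Glauberman and
Wright \cite{GW} for $p=2$.

\begin{definition}
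Let $S=\sbl{\sigma,\rho \mid \sigma^2=\rho^3=(\rho\sigma)^2=1}$.
A \emph{group with triality} is a group $G$ on which $S$ acts by
automorphisms so that $m\, m^\rho m^{\rho^2}=1$ for every $m$ in
\[
M(G) := \{[g,\sigma] : g\in G\}.
\]
An $S$-\emph{subgroup} is an $S$-invariant subgroup, and $GS$ is the
semidirect product.
\end{definition}

Triality passes to $S$-subgroups and to quotients by normal
$S$-subgroups. In $M(G)$ we write the loop product as $\circ$, keeping
juxtaposition for the product of $G$.

\begin{lemma}
\label{lem:triality}
Let $G$ be a group with triality, and $M=M(G)$.
\begin{itemize}
\item[1.] $M$ is a Moufang loop of order $|G:C_G(\sigma)|$ under
\[
m\circ n = m^{-\rho}\,n\,m^{-\rho^2} = n^{-\rho^2}m\,n^{-\rho}.
\]
\item[2.] For $m\in M$, we have $m^\sigma=m\iv$, the elements
$m,m^\rho,m^{\rho^2}$ commute, and the powers of $m$ in the loop agree
with its powers in $G$.
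\item[3.] For each subloop $U\le M$, the group
$G_U:=\sbl{U\cup U^\rho}$ is an $S$-subgroup with $M(G_U)=U$ and
$[G_U,S]=G_U$.
\item[4.] $[X,S]=G_{M(X)}$ for each $S$-subgroup $X$.
\end{itemize}
Every Moufang loop is isomorphic to $M(G)$ for some $G$ with $[G,S]=G$.
\end{lemma}

These facts come from Doro \cite{DORO} and from Grishkov and
Zavarnitsine \cite{GZT}. They are collected, in the present notation,
in \S3 of \cite{GZS}.

The group $G$ acts transitively on $M$ by $m*g:=g\iv m g^\sigma$.
The stabilizer of $1$ is $C_G(\sigma)$, which acts by conjugation.
For $m,x\in M$, Lemma \ref{lem:triality} gives
\begin{equation}
\label{eq:action}
m*x^\rho = x\circ m,\qquad m*x^{\rho^2}=m\circ x,\qquad
m*x = x\iv\circ m\circ x\iv .
\end{equation}
In particular $x=1*x^\rho=[x^\rho,\sigma]$, so that
\[
M(X)=1*X=M\cap X \quad\text{for each $S$-subgroup } X .
\]
Hence $M(G/K)\cong M(G)/M(K)$ when $K$ is a normal $S$-subgroup.

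The elements of $C_G(S)$ act on $M$ as loop automorphisms.
If $[G,S]=G$, then (\ref{eq:action}) shows that $G$ induces $\Mlt(M)$.
In that case $C_G(\sigma)$ induces $\Inn(M)$, and \emph{every element of
$C_G(S)$ induces an inner automorphism of $M$}.

The next three lemmas are essentially known; compare \cite{DORO},
Theorem~3 of \cite{GLA}, and \S3 of \cite{GZS}. We prove them in the form
in which they will be used.

\begin{lemma}
\label{lem:normal}
If $[G,S]=G$ and $U\normal M(G)$, then $U=M(K)$ for some normal
$S$-subgroup $K$ of $G$.
\end{lemma}

\begin{proof}
Let $K_1$ be the kernel of the action of $G$ on the cosets of $U$.
Since $(m*g)\iv=m\iv*g^\sigma$, the group $K_1$ is $\sigma$-invariant.
So $K=K_1\cap K_1^\rho\cap K_1^{\rho^2}$ is a normal $S$-subgroup.
By (\ref{eq:action}), $U\subseteq K$. Conversely, if $x\in M(K)$, then
$x^\rho\in K_1$, so $x=1*x^\rho\in U$.
\end{proof}

\begin{lemma}
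\label{lem:pigroup}
If $U\le M(G)$ is a solvable $\pi$-loop, then $G_U$ is a solvable
$\pi$-group. In particular, if $U$ is a $p$-loop, then $G_U$ is a
$p$-group.
\end{lemma}

\begin{proof}
We induct on $|U|$, and may assume that $G=G_U$ and $U\ne1$.
Choose $V\normal U$ with $U/V$ cyclic of prime order $q\in\pi$, and a
normal $S$-subgroup $K$ with $M(K)=V$. Let $F$ be the largest normal
solvable $\pi$-subgroup of $K$. Then $F\normal GS$, and by induction $F$
contains $G_V=[K,S]$. So $M(G/F)$ is generated by an element $x$ with
$x^q=1$, and $G/F=[G/F,S]=\sbl{x,x^\rho}$ is an abelian $q$-group.
The last assertion follows from Lemma \ref{lem:GW}.
\end{proof}

\begin{lemma}
\label{lem:Lagrange}
The order of a $p$-subloop $U$ of a Moufang loop $Q$ divides $|Q|$.
\end{lemma}

\begin{proof}
Let $Q=M(G)$. The $G_U$-orbit of any $m\in Q$ contains $m\circ U$ and
has $p$-power size, so its size is divisible by $|U|$.
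\end{proof}

Fixed points of $S$ in a quotient need not lift. They do lift when the
kernel has order prime to $3$, and this is why the prime $3$ will
require separate treatment.

\begin{lemma}
\label{lem:lift}
If $K$ is a normal $S$-subgroup of $G$ and $3\nmid|K|$, then
$C_{G/K}(S)=C_G(S)K/K$.
\end{lemma}

\begin{proof}
An $S$-invariant coset of $K$ has size prime to $3$, so it contains an
element $g$ fixed by $\rho$. Then $\rho$ also fixes $g^\sigma$, and hence
$m=[g,\sigma]\in K$. Triality gives $m^3=1$, so $m=1$.
\end{proof}

Finally, we transfer a theorem of Frobenius from groups to loops, by the
familiar device of inversion over a poset of subgroups.

\begin{lemma}
\label{lem:Frob}
If a Moufang loop $Q$ has an element of order $p$, then $p$ divides
$|\{y\in Q: y^p=1\}|$. Equivalently, the number of subgroups of order
$p$ is $1$ modulo $p$.
\end{lemma}

\begin{proof}
Fix $x$ of order $p$, and let $\mathcal H$ be the set of subgroups of
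$Q$ containing $x$. For $H\in\mathcal H$, let $f(H)$ be the number of $y$
with $y^p=1$ and $\sbl{x,y}=H$. The sum of $f(H_1)$ over all
$H_1\in\mathcal H$ with $H_1\le H$ is the number of solutions of $y^p=1$
in the group $H$. By Frobenius's theorem it is divisible by $p$.
Induction on $|H|$ now gives $p\mid f(H)$. Every $\sbl{x,y}$ belongs to
$\mathcal H$, so the number of solutions in $Q$ is
$\sum_{H\in\mathcal H}f(H)$.
\end{proof}


\section{Inner Automorphisms}
\label{sec:inner}

Set $\tau=\sigma^\rho$, so that $S=\sbl{\sigma,\tau}$ and
$C_G(\tau)=C_G(\sigma)^\rho$. The following computation is the triality
form of the companion formulas for inner mappings
(\cite{Br}, Lemma VII.2.2).

\begin{lemma}
\label{lem:extend}
Let $H$ be a subgroup of the loop $M(G)$, with derived subgroup $H'$.
\begin{itemize}
\item[1.] If $h\in H'$, then there is $c\in C_G(S)$ such that
$m^c=h\iv\circ m\circ h$ for all $m\in H$.
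\item[2.] If $m,h\in H$, then $m$ and $m\circ h^3$ lie in the same orbit
of $C_G(\tau)$ under $*$.
\end{itemize}
\end{lemma}

\begin{proof}
For $h,x,y\in H$, set $t_h=h^{-\rho}h^{\rho^2}$ and
$u_{x,y}=x^{\rho^2}y^{\rho^2}(x\circ y)^{-\rho^2}$. Then
$t_h^\rho=h^{-\rho^2}h$ and $u_{x,y}^\rho=xy(x\circ y)\iv$.
Since $H$ is associative, (\ref{eq:action}) gives, for $m\in H$,
\begin{align*}
m*t_h &= h\iv\circ m\circ h, &
m*t_h^\rho &= h\iv\circ m\circ h^{-2},\\
m*u_{x,y} &= m, &
m*u_{x,y}^\rho &= m\circ x\iv\circ y\iv\circ x\circ y .
\end{align*}
Taking $m=1$ shows that $t_h,u_{x,y}\in C_G(\sigma)$. Multiplying
elements $u_{x,y}$, we obtain for each $d\in H'$ an element
$u_d\in C_G(\sigma)$ such that $m*u_d=m$ and $m*u_d^\rho=m\circ d$ for
all $m\in H$.

For (1), let $c=t_hu_{h^3}\in C_G(\sigma)$. Then $1*c^\rho=1$, so
$c^\rho\in C_G(\sigma)\cap C_G(\tau)=C_G(S)$. Thus $c\in C_G(S)$, and $c$
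acts on $H$ as $t_h$ does.

For (2), the orbit of $m$ contains
$m*t_{h\iv}^\rho=h\circ m\circ h^2$. Applying the elements $u_d^\rho$, we
see that it contains the whole coset of $H'$ through this element.
That coset contains $m\circ h^3$.
\end{proof}

The next definition is borrowed from the geometry of Moufang $3$-nets;
see \cite{HALL}.

\begin{definition}
A \emph{point} of $G$ is a pair $(\sigma^g,\tau^h)$ of elements of $GS$,
where $g,h\in G$. We call $G$ \emph{point-transitive} iff it acts
transitively on its points by conjugation.
\end{definition}

There are $|M(G)|^2$ points, and the stabilizer of $(\sigma,\tau)$ is
$C_G(S)$. The map $m\mapsto m\sigma$ identifies the action $*$ on $M(G)$
with conjugation on $\sigma^G$. So the following are equivalent:
\begin{itemize}
\item[a.] $G$ is point-transitive.
\item[b.] $|G:C_G(S)|=|M(G)|^2$.
\item[c.] $C_G(\tau)$ is transitive on $M(G)$ under $*$.
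\end{itemize}
If $X$ is an $S$-subgroup, then $M(G)\cap X=M(X)$ gives
$\sigma^G\cap XS=\sigma^X$, and conjugating by $\rho$ gives
$\tau^G\cap XS=\tau^X$. Hence the points of $X$ are exactly the points
of $G$ whose two entries lie in $XS$.

As usual, $O^3(G)$ is the subgroup generated by the $3'$-elements of
$G$; it is the least normal subgroup with a $3$-group as quotient.

\begin{proposition}
\label{prop:transitive}
Let $G$ be a group with triality.
\begin{itemize}
\item[1.] If $3\nmid |G|$, then $G$ is point-transitive.
\item[2.] If $[G,S]=G$, then $O^3(G)$ is point-transitive.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Q=M(G)$. Form a graph on $Q$ by joining $m$ to $m\circ z$ for each
$3'$-element $z\in Q$. Let $Q_0$ be the component of $1$; it consists of
the left-associated products of $3'$-elements. A $3'$-element $z$ is a
cube in $\sbl z$, so Lemma \ref{lem:extend}(2), with $H=\sbl{m,z}$, shows
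that $Q_0$ lies in one orbit of $C_G(\tau)$. This proves (1).

For (2), let $\varphi\in\Mlt(Q)$. Then
$(m\circ z)\varphi=m\varphi\circ z\psi$, where
$\psi=L_m\varphi L_{m\varphi}\iv\in\Inn(Q)$. Since $\psi$ is induced by
conjugation in $G$, it preserves orders of elements. So $\Mlt(Q)$
preserves the graph. Thus $Q_0$ is a block of $\Mlt(Q)$ containing $1$,
that is, a normal subloop.

Every element of $Q/Q_0$ has $3$-power order. Take a normal
$S$-subgroup $K$ with $M(K)=Q_0$. By Lemmas \ref{lem:GW} and
\ref{lem:pigroup}, $G/K$ is a $3$-group. So $E=O^3(G)$ lies in $K$, and
$M(E)\le Q_0$. All $3'$-elements of $Q$ lie in $Q\cap E=M(E)$, so every
element of $M(E)$ is a left-associated product of $3'$-elements of
$M(E)$. Now apply the first paragraph to $E$.
\end{proof}


\section{Sylow Theorems}
\label{sec:sylow}

For a group with triality $G$, let $\mathcal P(G)$ be the set of its
$S$-invariant $p$-subgroups, ordered by inclusion. We shall show that
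$C_G(S)$ permutes the maximal members transitively. The main step is a
connectedness property.

\begin{lemma}
\label{lem:connected}
Let $\kappa$ be a function on $\mathcal P(G)\setminus\{1\}$ such that
$\kappa(P_1)=\kappa(P_2)$ whenever $P_1\le P_2$, and
$\kappa(P^c)=\kappa(P)$ whenever $c\in C_G(S)$. Then $\kappa$ is
constant.
\end{lemma}

\begin{proof}
Let $C=C_G(S)$ and $Q=M(G)$. For $x\in Q$ of order $p$, set
$A_x=G_{\sbl x}=\sbl{x,x^\rho}\in\mathcal P(G)$. If
$P\in\mathcal P(G)$ and $M(P)\neq1$, then $P$ contains some $A_x$.
If $M(P)=1$, then $P\le C$ by Lemma \ref{lem:triality}(4). So it suffices
to consider the groups $A_x$ and the nontrivial $p$-subgroups of $C$.
On the latter, $\kappa$ is constant by Sylow's theorem in $C$.

Next, let $x,y\in Q$ have order $p$. Let $H$ be the subgroup of $Q$ which
they generate, and $T$ a Sylow $p$-subgroup of $H$ containing $x$.
Since $H/H'$ is a $p$-group, $H=H'\circ T$. Therefore $y$ can be
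conjugated into $T$ by an element of $H'$. By Lemma \ref{lem:extend}(1),
$y^c\in T$ for some $c\in C$. Both $A_x$ and $A_y^c$ lie in $G_T$, which
is a $p$-group by Lemma \ref{lem:pigroup}. Hence
$\kappa(A_x)=\kappa(A_y)$.

Finally, suppose that both kinds of subgroup occur, and let $a\in C$
have order $p$. Then $a$ permutes $\{y\in Q:y^p=1\}$ and fixes $1$.
By Lemma \ref{lem:Frob}, it fixes some $y$ of order $p$. Since $a$
commutes with $\rho$, it centralizes $A_y$. So
$\sbl aA_y\in\mathcal P(G)$, and $\kappa(\sbl a)=\kappa(A_y)$.
\end{proof}

For $p=3$ we use the following instead. It rests on the same counting
idea as Doro's proof that Cauchy's theorem holds for the prime $3$
(\cite{DORO}, Lemma 4).

\begin{lemma}
\label{lem:three}
Every maximal $S$-invariant $3$-subgroup $P$ of $G$ is a Sylow
$3$-subgroup of $G$.
\end{lemma}

\begin{proof}
Otherwise $3$ divides the order of $N_G(P)/P$, and hence the order of
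the centralizer of $\rho$ in that group. Take $g$ of order $3$ in this
centralizer, and let $m=[g,\sigma]$. Then $m^\rho=m$, $m^\sigma=m\iv$,
and $m^3=1$. So $\sbl m$ (if $m\ne1$) or $\sbl g$ (if $m=1$) is an
$S$-subgroup of order $3$ in $N_G(P)/P$. This contradicts the maximality
of $P$.
\end{proof}

\begin{theorem}
\thmnumber{}\label{thm:triality}
Let $G$ be a group with triality and $p$ a prime. If $p=3$, assume that
$[G,S]=G$. Then any two maximal $S$-invariant $p$-subgroups $P_1,P_2$ of
$G$ are conjugate under $C_G(S)$.
\end{theorem}

\begin{proof}
For $p\ne3$: We use the classical argument by maximal intersections.
Suppose that the theorem fails, and choose $P_1,P_2$ in different
$C_G(S)$-classes with $D=P_1\cap P_2$ of the largest possible order.
Then $D<P_i$ for $i=1,2$. Let $N=N_G(D)$. For
$1\ne P/D\in\mathcal P(N/D)$, the choice of $D$ implies that the maximal
members of $\mathcal P(G)$ containing $P$ all lie in one $C_G(S)$-class.
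Call this class $\kappa(P/D)$.

Clearly $\kappa$ takes the same value on comparable subgroups.
By Lemma \ref{lem:lift}, each element of $C_{N/D}(S)$ comes from
$C_N(S)$, so $\kappa$ is invariant under $C_{N/D}(S)$. By
Lemma \ref{lem:connected}, applied to $N/D$, it is constant.
But $N_{P_i}(D)>D$, and $\kappa(N_{P_i}(D)/D)$ is the class of $P_i$.
This is a contradiction.

For $p=3$: By Lemma \ref{lem:three}, $P_1$ and $P_2$ are Sylow subgroups
of $G$. Let $E=O^3(G)$. Since $G=P_1E$, there is $g\in E$ with
$P_1^g=P_2$. Set $N=N_E(P_2)$ and $R=P_2\cap E$. These are
$S$-subgroups, $R\normal N$, and $R$ is a Sylow $3$-subgroup of $E$.

We claim that $N$ is point-transitive. By
Proposition \ref{prop:transitive}(2) and Lemma \ref{lem:Lagrange},
\[
|R:C_R(S)| \ \ge\ |E:C_E(S)|_3 \ =\ |M(E)|_3^2 \ \ge\ |M(R)|^2 ,
\]
so $R$ is point-transitive. The $3'$-group $N/R$ is point-transitive by
Proposition \ref{prop:transitive}(1). Thus any point of $N$ can be moved
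by $N$ into $RS$, and then by $R$ to $(\sigma,\tau)$. This proves the
claim.

Both $S$ and $S^g$ normalize $P_2$. Hence $\sigma^g\sigma$ and
$\tau^g\tau$ lie in $N$, and $(\sigma^g,\tau^g)$ is a point of $N$.
Choose $n\in N$ with $(\sigma^{gn},\tau^{gn})=(\sigma,\tau)$.
Then $gn\in C_G(S)$ and $P_1^{gn}=P_2$.
\end{proof}

\begin{theorem}
\label{thm:Sylow}
Let $Q$ be a finite Moufang loop and $p$ any prime.
\begin{itemize}
\item[1.] Any two maximal $p$-subloops of $Q$ are conjugate. In
particular, they are isomorphic.
\item[2.] Every $p$-subloop of $Q$ lies in a $p$-subloop of the largest
order.
\end{itemize}
\end{theorem}

\begin{proof}
Write $Q=M(G)$ with $[G,S]=G$. If $U$ is a $p$-subloop, then
$G_U\in\mathcal P(G)$ by Lemma \ref{lem:pigroup}. So $U\le M(P)$ for some
maximal $P\in\mathcal P(G)$. The loops $M(P)$, for such $P$, are
$p$-loops. By Theorem \ref{thm:triality} they are permuted transitively
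by $C_G(S)$, so they have the same order. Hence they are exactly the
maximal $p$-subloops. Since $C_G(S)$ induces inner automorphisms, both
statements follow.
\end{proof}

So the maximal $p$-subloops are the quasi-$p$-Sylow subloops of
\cite{GZS}, and both parts of the conjecture hold. In particular, Sylow
$p$-subloops are conjugate whenever they exist.

The same method reduces existence to Cauchy's theorem. A \emph{section}
of $Q$ is a quotient of a subloop.

\begin{proposition}
\label{prop:exist}
Let $Q$ be a Moufang loop. Suppose that $p=3$, or that every section of
$Q$ of order divisible by $p$ has an element of order $p$. Then $Q$ has
a Sylow $p$-subloop.
\end{proposition}

\begin{proof}
Write $Q=M(G)$ with $[G,S]=G$, and let $D$ be maximal in
$\mathcal P(G)$. It suffices to show that $D$ is a Sylow subgroup of
$G$. Indeed, then $|M(D)|=|D:C_D(\sigma)|\ge|G:C_G(\sigma)|_p=|Q|_p$, and
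equality holds by Lemma \ref{lem:Lagrange}. By Lemma \ref{lem:three}, we
may assume that $p\ne3$.

Now $D\le E=O^3(G)$. Let $N=N_E(D)$. By the maximality of $D$, the
section $M(N/D)$ has no element of order $p$, so its order is prime to
$p$. A Sylow $p$-subgroup $T/D$ of $N/D$ therefore fixes one of the
$|M(N/D)|^2$ points of $N/D$. Lifting it, we get a point of $E$ whose
entries normalize $T$. By Proposition \ref{prop:transitive}(2), some
$e\in E$ takes this point to $(\sigma,\tau)$. Then
$T^e\in\mathcal P(G)$, so $|T|\le|D|$ by Theorem \ref{thm:triality}.
Thus $D$ is a Sylow subgroup of $N_E(D)$, hence of $E$, hence of $G$.
\end{proof}

The hypothesis always holds for $p=2$, as one sees by pairing elements
with their inverses. It holds for every $p$ when $Q$ has a subnormal
series whose factors are groups, since sections inherit such a series.
This recovers Corollary~1 of \cite{GZS} without the classification.
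In particular, solvable Moufang loops have Sylow $p$-subloops for all $p$.


\section{The Number of $p$-subloops}
\label{sec:count}

Say that a subloop $V$ \emph{covers} a $p$-subloop $U$ iff $U\le V$ and
$|V|=p|U|$.

\begin{lemma}
\label{lem:covers}
If $U$ is a $p$-subloop of a Moufang loop $Q$ and is not a maximal one,
then the number of subloops covering $U$ is $1$ modulo $p$.
\end{lemma}

\begin{proof}
Write $Q=M(G)$ with $[G,S]=G$. Choose $D\in\mathcal P(G)$ maximal subject
to $M(D)=U$, and set $N=N_G(D)$. Note that $[D,S]=G_U$, and that $U$ is
an orbit of $D$.

First, $D$ acts by $*$ on the set of covers of $U$. Indeed, let $V$ be a
cover and $g\in D$. For $s\in S$ we have $g^sg\iv\in G_U\le G_V$, so
$(G_V)^g$ is an $S$-subgroup. Since $1*g\iv\in U\le V$,
\[
M((G_V)^g)=((1*g\iv)*G_V)*g=V*g .
\]
Thus $V*g$ is a subloop of order $|V|$, and it contains $U*g=U$.

Next, $D$ fixes a cover $V$ iff $V\le M(N)$. If $D$ fixes $V$, then the
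display gives $G_V\le(G_V)^g$ for all $g\in D$, so $D$ normalizes $G_V$.
If $V\le M(N)$, then $G_V$ normalizes $D$. In either case,
$P=DG_V\in\mathcal P(G)$ and $M(P)=U*G_V=V$. Hence $V$ is an orbit of
$P$, and so is fixed by $D$. Also $N_P(D)>D$, so the choice of $D$ gives
$U<M(N_P(D))\le V$. Hence $V=M(N_P(D))\le M(N)$.

The fixed covers therefore correspond to the subgroups of order $p$ in
$M(N)/U$. Since $U$ is not a maximal $p$-subloop, the proof of
Theorem \ref{thm:Sylow} shows that $D<P$ for some $P\in\mathcal P(G)$.
Then $M(N_P(D))>U$, so $M(N)/U$ has an element of order $p$.
By Lemma \ref{lem:Frob}, the number of fixed covers is $1$ modulo $p$.
The other orbits of $D$ have size divisible by $p$.
\end{proof}

For groups, the next result goes back to Frobenius. For Moufang loops,
the case $U=1$, $p^k=|Q|_p$ is Gagola's theorem \cite{GAN}.

\begin{theorem}
\label{thm:count}
Let $Q$ be a finite Moufang loop whose maximal $p$-subloops have order
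$p^n$. Let $U$ be a subloop of order $p^j$, and let $j\le k\le n$.
Then the number of subloops of order $p^k$ containing $U$ is $1$
modulo~$p$.
\end{theorem}

\begin{proof}
We induct on $k-j$, the case $k=j$ being trivial. For $k>j$, count the
pairs $(V,W)$ such that $V$ covers $U$, $V\le W$, and $|W|=p^k$.
By Lemma \ref{lem:covers} applied in $W$, each $W$ containing $U$ occurs
in $1$ modulo $p$ pairs. By induction, so does each $V$. Hence the number
of $W$ is congruent to the number of $V$. Now $U$ is not a maximal
$p$-subloop of $Q$, since $j<n$, so the number of $V$ is $1$ modulo $p$
by Lemma \ref{lem:covers}.
\end{proof}

\begin{corollary}
For every prime $p$, the number of maximal $p$-subloops of a finite
Moufang loop $Q$ is $1$ modulo $p$ and divides $|\Inn(Q)\cap\Aut(Q)|$.
\end{corollary}

In an extra loop, the number of Sylow $p$-subloops divides the order of
the nucleus, and the conjugating elements can be taken from the nucleus
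\cite{KK}. Neither refinement holds for Moufang loops in general:

\begin{example}
There is a Moufang loop of order $12$ with trivial nucleus and nine
Sylow $2$-subloops.
\end{example}

\begin{proof}
Take Chein's loop $S_3\cup S_3u$, whose nucleus is trivial \cite{CH}.
Its subloops of order $4$ are the sets $\{1,t,gu,(gt)u\}$, with $t$ an
involution of $S_3$ and $g\in S_3$. There are three choices for $t$, and
three for the coset $g\sbl t$.
\end{proof}


\section{Solvability and Hall $\pi$-subloops}
\label{sec:Hall}

We need two $S$-invariant versions of the Schur--Zassenhaus theorem.

\begin{lemma}
\label{lem:complementA}
Suppose that $[G,S]=G$, and that $X$ is a normal $S$-subgroup with a
normal Sylow $3$-subgroup $K$. Then $K$ has an $S$-invariant complement
in $X$.
\end{lemma}

\begin{proof}
The complements are conjugate under $K$, so their number is odd, and
$\sigma$ normalizes one of them, say $R$. All of them lie in
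$E=O^3(G)$, so they are the complements to $K\cap E$ in $X\cap E$, and are
conjugate under $K\cap E$. By the Frattini argument, $N_{ES}(R)$ contains
$g\rho$ for some $g\in E$. It then contains both entries of
$(\sigma,\sigma^{g\rho})=(\sigma,\tau^{g^\rho})$, which is a point of $E$.
By Proposition \ref{prop:transitive}(2), some $e\in E$ takes this point
to $(\sigma,\tau)$. Then $R^e$ is an $S$-invariant complement.
\end{proof}

\begin{lemma}
\label{lem:complementB}
Let $G$ be a solvable group with triality having an abelian normal Sylow
$p$-subgroup $R$, where $p\ne3$. Then $R$ has an $S$-invariant complement
$H$. Moreover, each $S$-subgroup $P$ of order prime to $p$ satisfies
$P^c\le H$ for some $c\in C_R(S)$.
\end{lemma}

\begin{proof}
We construct $H$ by induction on $|G:R|$, and may assume that $G>R$.
Let $G_1\ge R$ be a maximal proper normal $S$-subgroup. Then $G/G_1$ is an
elementary abelian $q$-group, where $q\ne p$, and has no proper
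nontrivial $S$-subgroup. Let $H_1$ be an $S$-invariant complement to $R$
in $G_1$. Set $B=N_G(H_1)/H_1$ and $Y=N_{G_1}(H_1)/H_1$. Then $Y$ is a
$p$-group, and $B/Y\cong G/G_1$ by the Frattini argument.

If $M(B/Y)\ne1$, then $M(B)$ has an element $x$ of order $q$, and we take
the subgroup $\sbl{x,x^\rho}$. Otherwise $S$ centralizes $B/Y$, so by
Lemma \ref{lem:lift} we can take a subgroup of order $q$ in $C_B(S)$.
In either case we have a nontrivial $S$-invariant $q$-subgroup $H/H_1$ of
$B$. It maps onto $B/Y$, so $H$ is the required complement.

Now $P$ and $H\cap RP$ are $S$-invariant complements to $R$ in $RP$.
The elements of $R$ which conjugate the first to the second form an
$S$-invariant coset of $C_R(P)$. By Lemma \ref{lem:lift}, applied in $R$,
this coset meets $C_R(S)$.
\end{proof}

\begin{proposition}
\label{prop:Hall}
Let $G$ be a solvable group with triality. Let $P_1,P_2$ be
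$S$-invariant $\pi$-subgroups with $[P_i,S]=P_i$. Then
$\sbl{P_1^c,P_2}$ is a $\pi$-group for some $c\in C_G(S)$.
\end{proposition}

\begin{proof}
Take a counterexample with $|G|$ minimal, and let $C=C_G(S)$.
By minimality,
\begin{equation}
\label{eq:generate}
G=\sbl{P_1^{c_1},P_2^{c_2}}\quad\text{for all } c_1,c_2\in C .
\end{equation}
In particular, $[G,S]=G$. Let $K$ be the largest normal $3$-subgroup of
$G$. The proposition is trivial for $3$-groups, so $K<G$. Let $X/K$ be a
minimal nontrivial normal $S$-subgroup of $G/K$. It is an elementary
abelian $p$-group, with $p\ne3$. By Lemma \ref{lem:complementA}, $K$ has
an $S$-invariant complement $R$ in $X$. Set $N=N_G(R)$, so that $G=KN$.

We claim that $N=G$. Suppose not, and set $Y_i=[N\cap KP_i,S]$. Then
$[Y_i,S]=Y_i$. Since $K(N\cap KP_i)=KP_i$ and $[P_i,S]=P_i$, we also have
$KY_i=KP_i$.

For $3\in\pi$: The $Y_i$ are $\pi$-subgroups of $N$. By minimality,
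$Y=\sbl{Y_1^c,Y_2}$ is a $\pi$-group for some $c\in C_N(S)$. Then $KY$ is
a $\pi$-group containing $P_1^c$ and $P_2$, a contradiction.

For $3\notin\pi$: We find $c_i\in C$ with $P_i^{c_i}\le N$, contradicting
(\ref{eq:generate}). If $KP_i=G$, then $P_i\cap X$ and $R$ are
$S$-invariant Sylow $p$-subgroups of $X$. By Theorem \ref{thm:triality},
$(P_i\cap X)^{c_i}=R$ for some $c_i\in C$, and then $P_i^{c_i}\le N$.
If $KP_i<G$, apply Lemma \ref{lem:complementA} in $Y_i$ to get an
$S$-invariant complement $H_i$ to $K\cap Y_i$. Then $H_i\le N$ is a
complement to $K$ in $KP_i$. It is $S$-isomorphic to $P_i$, so
$[H_i,S]=H_i$. By minimality, $\sbl{P_i^{c_i},H_i}$ is a $\pi$-subgroup
of $KP_i$ for some $c_i\in C$, which forces $P_i^{c_i}=H_i$.

Thus $1\ne R\normal G$. By minimality, the proposition holds in $G/R$.
By Lemma \ref{lem:lift}, the conjugating element lifts to $C$, so
(\ref{eq:generate}) shows that $G/R$ is a $\pi$-group. Since $G$ is not a
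$\pi$-group, $p\notin\pi$, and $R$ is an abelian normal Sylow
$p$-subgroup. By Lemma \ref{lem:complementB}, both $P_i$ can be
conjugated by $C$ into one complement of $R$. This contradicts
(\ref{eq:generate}).
\end{proof}

\begin{theorem}
\label{thm:Hall}
For any finite solvable Moufang loop $Q$ and any set of primes $\pi$:
\begin{itemize}
\item[1.] The maximal $\pi$-subloops of $Q$ are exactly its Hall
$\pi$-subloops. So Hall $\pi$-subloops exist, and every $\pi$-subloop
lies in one.
\item[2.] Any two Hall $\pi$-subloops of $Q$ are conjugate. In
particular, they are isomorphic.
\end{itemize}
\end{theorem}

The existence statement in (1) is due to Gagola \cite{GAH}, although the
proof below does not depend on it.

\begin{proof}
Write $Q=M(G)$ with $[G,S]=G$. Let $U$ be a maximal $\pi$-subloop and $V$
any $\pi$-subloop. Subloops of $Q$ are solvable, so by
Lemma \ref{lem:pigroup}, $G$ is solvable and $G_U,G_V$ are $\pi$-groups.
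By Proposition \ref{prop:Hall}, $X=\sbl{(G_V)^c,G_U}$ is a $\pi$-group
for some $c\in C_G(S)$. Then $M(X)$ is a $\pi$-subloop containing $V^c$
and $U$, so $V^c\le U$. Hence all maximal $\pi$-subloops are conjugate.

Now let $p\in\pi$. By Proposition \ref{prop:exist}, both $Q$ and $U$ have
Sylow $p$-subloops. We have just seen that $U$ contains a Sylow
$p$-subloop of $Q$. Lemma \ref{lem:Lagrange}, applied in $U$ and in $Q$,
then gives $|U|_p=|Q|_p$. So every maximal $\pi$-subloop is a Hall
$\pi$-subloop. The converse follows by comparing orders.
\end{proof}


\section{Conclusion}
\label{sec:conclusion}

The embedding, conjugacy and congruence parts of Sylow's theorem hold in
every finite Moufang loop, once they are stated for maximal
$p$-subloops. Only existence can fail, and by
Proposition \ref{prop:exist} it fails only when Cauchy's theorem fails in
some section. Our arguments do not identify those sections. The exact
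order of a maximal $p$-subloop, as given in \cite{GZS}, therefore still
rests on the classification of finite simple groups.


\end{document}
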